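\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sch}{\mathcal S}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\tphi}{\tilde\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the T(1) theorem on product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of both implications in the bi-parameter $T(1)$ theorem
of Pott and Villarroya. One of their mixed hypotheses is missing from the
printed statement. We restore it, and show that without it both implications
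are false.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical introduction}

The theorem of G.~David and J.-L.~Journ\'e \cite{DJ} reduces the $L^2$
boundedness of a singular integral $T$ to weak boundedness and the conditions
$T(1),T^*(1)\in\BMO$. On $\R\times\R$ the model operator is the double Hilbert
transform, with kernel $(x_1-t_1)^{-1}(x_2-t_2)^{-1}$. R.~Fefferman and E.~Stein
\cite{FS} studied convolution operators of this kind. Journ\'e \cite{J} then
proved a $T(1)$ theorem for general ones, viewing the kernel in one variable as
a function whose values are Calder\'on-Zygmund operators in the other.

S.~Pott and P.~Villarroya \cite{PV} replaced these operator-valued hypotheses by
scalar ones. In each variable one chooses a kernel estimate (CZ), weak
boundedness (WB) or a $T(1)$ condition, which gives nine combinations. Their
proof subtracts eight paraproducts, checks that these are again singular
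integrals, and estimates what is left on bump functions of all sizes and
positions. H.~Martikainen \cite{M} obtained a variant from a representation over
random dyadic grids, and his argument was streamlined in \cite{AMV}. Other
approaches use almost orthogonality \cite{HLL} or continuous wavelets
\cite{DWW}; see also \cite{SW} on compactness.

The necessity of the product $\BMO$ conditions is stated but not proved in
\cite{PV}. A.~Grau de la Herr\'an \cite{G} established it in the setting of
\cite{M} by a reduction to Journ\'e's theory, where it rests on his covering
lemma (see also \cite{HM}).

\subsection{On the theorem of Pott and Villarroya}

The statement needs a correction. One of the nine combinations, the mixed
$T(1)$-CZ condition, is named as a hypothesis of the main theorem in
\cite[Section 3]{PV}, but it does not appear in \cite[Theorem 2.9]{PV}. It is
used in the proof of \cite[Lemma 8.5]{PV}, where the WB-CZ condition is applied
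to an arbitrary atom as if it were a bump function. Its analogue is assumed
explicitly in \cite{M} and \cite{G}. We show that \emph{if it is left out, both
implications of the theorem are false}. We therefore prove the full equivalence
with this condition restored, and with no other added hypothesis. If WB-CZ is
read as it is used in \cite[Lemma 8.5]{PV}, this is exactly the theorem stated
there.

Both implications come from one identity. We telescope the form along a
Daubechies multiresolution in each variable, so that only rectangles with the
same side lengths ever meet. In each variable two such rectangles are either
near or far, and the four resulting cases are four of the hypotheses. The form
becomes a sum of four paraproducts and a remainder, which is bounded without any
product $\BMO$ assumption. Sufficiency follows by bounding the paraproducts.
Necessity follows by testing them on one pair of functions, for which three of
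the four vanish. We use no random grids, no estimates of the operator between
different scales, no kernel estimates for paraproducts, no vector-valued theory
and no version of Journ\'e's lemma. Nor do we use the one-parameter $T(1)$
theorem.

Several ingredients are borrowed. The telescoping is the non-standard form of
Beylkin, Coifman and Rokhlin \cite{BCR}. Its Haar version, with the logarithmic
bound for translates, is due to Figiel \cite{F}, and there is a continuous
version in \cite{CM}. The closest earlier proof of sufficiency is that of Airta,
Martikainen and Vuorinen \cite{AMV}. Following \cite{GH}, they use Figiel's
differences in two parameters and group them into shifts on random grids, which
yields much more than $L^2$ bounds. Compactly supported smooth wavelets were
used for one-parameter representations in \cite{HL}. The paraproduct estimates
are the usual ones \cite{MPTT,PV}, and testing a dyadic paraproduct on the
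indicator of an open set is a familiar device (see \cite{BP}). Our contributions
are the short arrangement on a single grid, the deduction of necessity from the
same identity, and the counterexamples.

Section \ref{main} contains the statement and Section \ref{wav} the classical
tools. We estimate the form on bump functions in Section \ref{bump}, give a
meaning to $T(1)$ in Section \ref{T1}, and prove the theorem in Section
\ref{proof}. The counterexamples are in the appendix. We do not discuss $L^p$
bounds or more than two parameters.

\section{Definitions and statement of the main theorem}\label{main}

We write $\langle f,g\rangle=\int fg$. An interval $I$ has centre $c(I)$ and
length $|I|$, and $\lambda I$ is the open concentric interval of length
$\lambda|I|$. Rectangles have sides parallel to the axes, and
$\lambda(I\times J)=\lambda I\times\lambda J$. We fix $0<\delta\le1$ and an
integer $N\ge2$. Given $z=(t,x)$ with $t\ne x$, we say that $z'=(t',x')$ is
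\emph{close} to $z$ if $2(|t-t'|+|x-x'|)<|x-t|$, and we then put
\[
\rho(z,z')=\frac{(|t-t'|+|x-x'|)^\delta}{|x-t|^{1+\delta}}.
\]

\begin{definition}
A function $F$ is a standard kernel with constant $C$ if
$|F(z)|\le C|x-t|^{-1}$, and $|F(z)-F(z')|\le C\rho(z,z')$ for $z'$ close to
$z$. A function $K$ is a product Calder\'on-Zygmund kernel if
$|K(z_1,z_2)|\le C|x_1-t_1|^{-1}|x_2-t_2|^{-1}$ and, for $z_i'$ close to $z_i$,
\[
|K(z_1,z_2)-K(z_1',z_2)-K(z_1,z_2')+K(z_1',z_2')|
\le C\rho(z_1,z_1')\rho(z_2,z_2').
\]
\end{definition}

\begin{definition}
A continuous bilinear form $\Lambda$ on $\Sch(\R^2)$ is a bilinear
Calder\'on-Zygmund form if there are such a kernel $K$ and bilinear forms
$\Lambda^1_z,\Lambda^2_z$ on $\Sch(\R)$ with the following properties. Let
$f=f_1\otimes f_2$, $g=g_1\otimes g_2$ and $\{i,j\}=\{1,2\}$. If $f_i$ and $g_i$
have disjoint compact supports, then
\[
\Lambda(f,g)=\int f_i(t)g_i(x)\Lambda^i_z(f_j,g_j)\,dz.
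\]
If this is so for both values of $i$, then
\[
\Lambda(f,g)=\iint f(t_1,t_2)g(x_1,x_2)K(z_1,z_2)\,dz_1dz_2.
\]
\end{definition}

We set $\Lambda_0=\Lambda$. The adjoint form $\Lambda_i$, $i=1,2$, is obtained by
exchanging $f_i$ and $g_i$ and extending by linearity and continuity. We write
$\Lambda_i(f,g)=\langle T_if,g\rangle=\langle f,T_i^*g\rangle$ and $T=T_0$.

A \emph{bump function} adapted to the unit interval or square centred at the
origin is a Schwartz function with $|\partial^\alpha\phi(x)|\le(1+|x|)^{-N}$ for
$|\alpha|\le N$. Bump functions adapted to other intervals and rectangles are
obtained by translations and $L^2$-normalized dilations of the coordinates.

Let $\D_0$ be the space of functions in $C_c^\infty(\R)$ with mean zero. An
\emph{atom} on $I$ is a function $a\in\D_0$ supported in $I$ with
$|a|\le|I|^{-1}$. We fix $\Phi\in C_c^\infty(\R)$ equal to $1$ on $[-2,2]$, and
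put $\Phi_I(x)=\Phi((x-c(I))/|I|)$.

\begin{definition}
The form $\Lambda$ satisfies
\begin{itemize}
\item the weak boundedness condition if $|\Lambda(\phi,\phi')|\le C$ for all
bump functions $\phi,\phi'$ adapted to a common rectangle;
\item the mixed WB-CZ condition if $z\mapsto\Lambda^i_z(u,v)$ is a standard
kernel with constant $C$, for $i=1,2$ and all bump functions $u,v$ adapted to a
common interval;
\item the mixed $T(1)$-CZ condition if the same holds for $(u,v)=(\Phi_I,a)$ and
$(u,v)=(a,\Phi_I)$, for all intervals $I$ and atoms $a$ on $I$.
\end{itemize}
\end{definition}

With $H$ the Hilbert transform, the norm of $H^1(\R)$ is $\|g\|_1+\|Hg\|_1$.
That of the product space $H^1(\R^2)$ is
$\|g\|_1+\|H_1g\|_1+\|H_2g\|_1+\|H_1H_2g\|_1$ (see \cite{CF2}). The $\BMO$ norm
of a linear functional $L$ on $\D_0$, or on $\D_0\otimes\D_0$, is the best
constant in $|L(g)|\le C\|g\|_{H^1}$. Thus $\BMO(\R^2)$ always means product
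$\BMO$. An entry $1$ in $\Lambda$ stands for $\Phi(\cdot/k)$ in the limit
$k\to\infty$; these limits exist by Lemma \ref{limit}.

\begin{theorem}[bi-parameter $T(1)$ theorem]\label{thm}
Let $\Lambda$ be a bilinear Calder\'on-Zygmund form with the mixed WB-CZ and
$T(1)$-CZ conditions. The following are equivalent.
\begin{enumerate}
\item The forms $\Lambda_0,\Lambda_1,\Lambda_2$ are bounded on $L^2(\R^2)$.
\item The weak boundedness condition holds, and
\begin{enumerate}
\item[a)] $T(1),T^*(1),T_1(1),T_1^*(1)\in\BMO(\R^2)$;
\item[b)] the functionals
\begin{gather*}
\Lambda(1\otimes u,\cdot\otimes v),\qquad \Lambda(u\otimes1,v\otimes\cdot),\\
\Lambda(\cdot\otimes u,1\otimes v),\qquad \Lambda(u\otimes\cdot,v\otimes1)
\end{gather*}
are uniformly bounded in $\BMO(\R)$ when $u,v$ are bump functions adapted to a
common interval.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof uses weak boundedness only for tensor products. With this
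understanding, all the conditions are preserved when we exchange the two
variables or pass to $\Lambda_1$ or $\Lambda_2$. We refer to this as
\emph{symmetry}.

\section{Wavelets and paraproducts}\label{wav}

This section does not involve $\Lambda$. For a dyadic interval $I$ and $m\in\Z$,
let $I+m$ be the translate of $I$ by $m|I|$. We quote two classical facts.

\smallskip
(W) (\cite{D}, \cite[Chapters 2 and 3]{Me}.) There are real functions
$\varphi,\psi\in C_c^{N+2}(\R)$, with $\int\varphi=1$ and $\int\psi=0$, such that
$\varphi_I(x)=|I|^{-1/2}\varphi((x-\inf I)/|I|)$ and the similarly defined
$\psi_I$ have the following properties. The $\psi_I$ form an orthonormal basis
of $L^2(\R)$. The $\varphi_I$ of a given length are orthonormal, and
\begin{equation}\label{one}
1=|I|^{1/2}\sum_{m\in\Z}\varphi_{I+m}.
\end{equation}
The orthogonal projections $P_j$ and $Q_j$ onto the closed spans of the
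$\varphi_I$ and of the $\psi_I$ with $|I|=2^{-j}$ satisfy $P_{j+1}=P_j+Q_j$.
Finally, $P_jw\to w$ in $C^N$ as $j\to\infty$, for $w\in C_c^\infty(\R)$.

\smallskip
We fix $\kappa\ge3$ such that $\varphi_I$ and $\psi_I$ are supported in
$\kappa I$. We put $\tphi_I=|I|^{-1/2}\varphi_I$, which has integral one. For a
dyadic rectangle $R=I\times J$ we write $\psi_R=\psi_I\otimes\psi_J$, and
likewise $\varphi_R$ and $\tphi_R$. For sequences indexed by dyadic rectangles,
or by dyadic intervals, let
\[
Sc=\Big(\sum_R|c_R|^2\frac{\chi_R}{|R|}\Big)^{1/2},\qquad
\|b\|_*=\sup_{\|Sc\|_1\le1}\sum_R|b_Rc_R|.
\]
It suffices to take the supremum over finitely supported $c$.

\smallskip
(H) For finitely supported $c$, we have
$\|\sum_Rc_R\psi_R\|_{H^1}\approx\|Sc\|_1$.

\smallskip
On the line this is in \cite[Chapter 5]{Me}. By Khintchine's inequality, both
sides are equivalent to $L^1$ norms of expressions linear in $c$. So the product
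case follows by applying the result in each variable and using Fubini's theorem
(see also \cite{AEPT}).

Below, $M$ is the uncentred Hardy-Littlewood maximal operator, and $M_i$ is $M$
acting in the $i$-th variable. The first lemma is the Carleson condition of
Chang and Fefferman \cite{CF1}, with its standard proof.

\begin{lemma}\label{carleson}
If $\sum_{R\in\F}|b_R|^2\le|\bigcup_{R\in\F}R|$ for every finite family $\F$,
then $\|b\|_*\lesssim1$.
\end{lemma}

\begin{proof}
Let $c$ be finitely supported and $\Omega_k=\{Sc>2^k\}$. Sort the $R$ with
$c_R\neq0$ into families $\F_k$ by the condition
$|R\cap\Omega_k|>|R|/2\ge|R\cap\Omega_{k+1}|$. On the union $U_k$ of $\F_k$ we
have $M_1M_2\chi_{\Omega_k}>1/2$ (on the line, use $M$), so
$|U_k|\lesssim|\Omega_k|$. Also
\[
\sum_{R\in\F_k}|c_R|^2\le2\int_{U_k\setminus\Omega_{k+1}}(Sc)^2
\lesssim2^{2k}|U_k|.
\]
By Cauchy-Schwarz,
$\sum_R|b_Rc_R|\lesssim\sum_k2^k|\Omega_k|\lesssim\|Sc\|_1$.
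\end{proof}

\begin{lemma}[paraproducts]\label{para}
Let $c$ be one of the three sequences
\[
\langle f,\tphi_I\rangle\langle g,\psi_I\rangle,\qquad
\langle f,\tphi_R\rangle\langle g,\psi_R\rangle,\qquad
\langle f,\tphi_I\otimes\psi_J\rangle\langle g,\psi_I\otimes\tphi_J\rangle.
\]
Then $\sum_R|b_Rc_R|\lesssim\|b\|_*\|f\|_2\|g\|_2$.
\end{lemma}

\begin{proof}
We show that $\|Sc\|_1\lesssim\|f\|_2\|g\|_2$, using
$|\langle h,\tphi_I\rangle|\lesssim Mh$ on $I$. In the first two cases, $Sc$ is
dominated by $Mf$ or $M_1M_2f$ times $S((\langle g,\psi_R\rangle)_R)$, and the
last function has $L^2$ norm $\|g\|_2$. In the third case, put
$f_J=\int f(\cdot,t)\psi_J(t)\,dt$ and $g_I=\int g(x,\cdot)\psi_I(x)\,dx$. Then
\[
Sc(x)^2\lesssim\sum_JMf_J(x_1)^2\frac{\chi_J(x_2)}{|J|}\cdot
\sum_IMg_I(x_2)^2\frac{\chi_I(x_1)}{|I|}.
\]
The first factor has integral $\sum_J\|Mf_J\|_2^2\lesssim\|f\|_2^2$, and the
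second is similar. Now apply Cauchy-Schwarz.
\end{proof}

\begin{lemma}\label{bessel}
For $h\in L^2(\R)$ and $m\in\Z$,
\[
\sum_I|\langle h,\varphi_{I+m}-\varphi_I\rangle|^2
\lesssim\log(2+|m|)\|h\|_2^2.
\]
\end{lemma}

\begin{proof}
The pairings with $|I|=1$ are the Fourier coefficients of the periodization of
$\hat h(\xi)\overline{\hat\varphi(\xi)}(e^{2\pi im\xi}-1)$. Since
$|\hat\varphi(\xi)|\lesssim(1+|\xi|)^{-2}$, Parseval's identity and
Cauchy-Schwarz bound the sum of their squares by a constant times
$\int|\hat h|^2\mu$, where $\mu(\xi)=\min(1,|m\xi|^2)(1+|\xi|)^{-2}$. Rescale,
and use $\sum_j\mu(2^{-j}\xi)\lesssim\log(2+|m|)$.
\end{proof}

\section{$\Lambda$ applied to bump functions}\label{bump}

Weak boundedness is part of (2) and follows at once from (1). So in Sections
\ref{bump}--\ref{proof} we assume that $\Lambda$ is a bilinear
Calder\'on-Zygmund form with the weak boundedness and WB-CZ conditions. Then
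$\Lambda(u_1\otimes u_2,v_1\otimes v_2)$ is a bounded four-linear form for the
norm $\max_{n\le N}\|(1+|x|)^Nu^{(n)}\|_\infty$. We extend it by continuity to
allow entries in $C_c^N(\R)$.

For dyadic $I$, let $\B_I$ be the set of $u\in C_c^N(\kappa I)$ with
$|u^{(n)}|\le|I|^{-1/2-n}$ for $n\le N$. The functions $\varphi_I$ and $\psi_I$
are fixed multiples of elements of $\B_I$. We call $(u,v)$ an \emph{$m$-pair}
if, for some $I$, one of the two functions lies in $\B_I$ and has mean zero,
while the other lies in $\B_{I+m}$. Two bump functions adapted to a common
interval also count as a $0$-pair. Put $\omega(m)=(1+|m|)^{-1-\delta}$.

\begin{lemma}[bump lemma]\label{bumplemma}
If $(u_i,v_i)$ is an $m_i$-pair for $i=1,2$, then
\[
|\Lambda(u_1\otimes u_2,v_1\otimes v_2)|\lesssim\omega(m_1)\omega(m_2).
\]
\end{lemma}

\begin{proof}
By mollification we may take all four functions smooth. Call $(u,v)$ \emph{near}
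if $u,v$ are bounded multiples of bump functions adapted to a common interval,
and put $[u,v]=1$ in this case. Call it \emph{far} if $u,v$ have disjoint compact
supports, $v$ has mean zero, and there is $c\in\R$ such that $z'=(t,c)$ is close
to $z=(t,x)$ on the support of $u(t)v(x)$. We also allow $u$ to have mean zero
instead, with $z'=(c,x)$. In this case put
\[
[u,v]=\int|u(t)v(x)|\rho(z,z')\,dz.
\]
If each of two pairs is near or far, then
\begin{equation}\label{basic}
|\Lambda(u_1\otimes u_2,v_1\otimes v_2)|\lesssim[u_1,v_1][u_2,v_2].
\end{equation}
Indeed, for two near pairs this is weak boundedness. If only the $i$-th pair is
far, the mean zero lets us replace $\Lambda^i_z$ by $\Lambda^i_z-\Lambda^i_{z'}$
in the integral representation, and WB-CZ applies. If both are far, we replace
$K$ by its double difference in the same way.

An $m$-pair is near if $|m|\le3\kappa$. Otherwise it is far, with $c=c(I)$. Then
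$\rho(z,z')\lesssim\omega(m)/|I|$ and $\|u\|_1\|v\|_1\lesssim|I|$, so that
$[u,v]\lesssim\omega(m)$.
\end{proof}

\section{Definition of $T(1)$ and
$\langle T(1\otimes u),\cdot\otimes v\rangle$}\label{T1}

Every function in $C_c^N(\R)$ is a multiple of an element of some $\B_I$. So the
next lemma and its symmetric versions define all the functionals in Theorem
\ref{thm}. They also show that \eqref{one} may be inserted term by term.

\begin{lemma}\label{limit}
Let $w\in\B_I$ and $w'\in\B_J$ have mean zero, and let $(u,v)$ be an $m$-pair.
The limits on the left below exist, and
\begin{align*}
\Lambda(1\otimes u,w\otimes v)
&=|I|^{1/2}\sum_{n}\Lambda(\varphi_{I+n}\otimes u,w\otimes v),\\
\Lambda(1\otimes1,w\otimes w')
&=|I|^{1/2}|J|^{1/2}\sum_{n,n'}
\Lambda(\varphi_{I+n}\otimes\varphi_{J+n'},w\otimes w').
\end{align*}
These quantities are $O(|I|^{1/2})$ and $O(|I|^{1/2}|J|^{1/2})$ respectively. The
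same bounds hold before the limit is taken, once $k\ge|I|,|J|$.
\end{lemma}

\begin{proof}
Multiply \eqref{one} by $\Phi(\cdot/k)$. For $k\ge|I|$, the pair
$(\Phi(\cdot/k)\varphi_{I+n},w)$ is an $n$-pair up to a fixed constant, and it
equals $(\varphi_{I+n},w)$ for large $k$. Apply Lemma \ref{bumplemma} and
dominated convergence.
\end{proof}

\begin{lemma}\label{coeff}
If $L$ is $T(1)$ or $\Lambda(1\otimes u,\cdot\otimes v)$, then $\|L\|_{\BMO}$ is
comparable to the norm $\|\cdot\|_*$ of its sequence of wavelet coefficients.
\end{lemma}

\begin{proof}
By (H), we need only show that the inequality $|L(g)|\le C\|g\|_{H^1}$ passes
from smooth test functions to finite wavelet sums and back. Let $\|w\|_X$ be the
infimum of $\sum|\lambda_l|$ over the finite representations
$w=\sum\lambda_l|I_l|^{-1/2}w_l$ with $w_l\in\B_{I_l}$ of mean zero. By Lemma
\ref{limit}, $L$ is bounded for $\|\cdot\|_X$, as a linear or a bilinear form.
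Also $\|w\|_{H^1}\lesssim\|w\|_X$ and
$\|w\otimes w'\|_{H^1}=\|w\|_{H^1}\|w'\|_{H^1}$. So it suffices to approximate in
$\|\cdot\|_X$ on the line.

Mollification approximates $\psi_I$ by elements of $\D_0$. Conversely, let
$w\in\D_0$. Then $(P_n-P_{-n})w$ is a finite wavelet sum, and every $P_jw$ has
mean zero by \eqref{one}. The functions $w-P_nw$ have uniformly bounded supports,
so $\|w-P_nw\|_X\to0$ by (W). Finally, $P_{-n}w$ is a combination of boundedly
many neighbouring $\varphi_I$ with $|I|=2^n$. Its coefficients are $O(2^{-3n/2})$
because $\int w=0$. Hence $\|P_{-n}w\|_X=O(2^{-n})$.
\end{proof}

\begin{remark}
In \cite{PV}, $T(1)$ is tested on all $g\in C_c^\infty(\R^2)$ with mean zero in
each variable. This gives the same $\BMO$ norm. Indeed,
$g=\partial_1\partial_2G$ with $G\in C_c^\infty(\R^2)$. A localized Fourier
expansion of $G$ gives $g=\sum w_l\otimes w_l'$ in $\Sch(\R^2)$, where
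$w_l,w_l'\in\D_0$ are supported in a fixed interval and
$\sum\|w_l\|_{C^N}\|w_l'\|_{C^N}<\infty$. The series converges in $H^1$, and
$T(1)$ acts on it term by term by Lemma \ref{limit}.
\end{remark}

\begin{lemma}\label{partial}
{\rm(i)} If $\Lambda$ is bounded on $L^2$, then {\rm b)} holds.

{\rm(ii)} If {\rm b)} and the $T(1)$-CZ condition hold, then every $m$-pair
$(u,v)$ satisfies
\begin{equation}\label{decay}
\|\Lambda(1\otimes u,\cdot\otimes v)\|_{\BMO}\lesssim\omega(m).
\end{equation}
\end{lemma}

\begin{proof}
Let $(u,v)$ be an $m$-pair. By mollification and Lemma \ref{limit} we may take it
smooth. Let $a$ be an atom on $I$. For large $k$, the bounded function
$\Phi(\cdot/k)-\Phi_I$ vanishes on $4I$. It therefore forms a far pair with $a$,
and
\[
[\Phi(\cdot/k)-\Phi_I,a]\lesssim
\int_{|t-c(I)|\ge2|I|}\frac{|I|^\delta\,dt}{|t-c(I)|^{1+\delta}}\lesssim1.
\]
Now \eqref{basic} gives
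\[
\Lambda(1\otimes u,a\otimes v)
=\Lambda(\Phi_I\otimes u,a\otimes v)+O(\omega(m)).
\]
In (i) we have $m=0$, and the first term on the right is
$O(\|\Phi_I\|_2\|a\|_2)=O(1)$. In (ii), the case $|m|\le3\kappa$ is b) itself.
For $|m|>3\kappa$ the first term equals
$\int u(t)v(x)(\Lambda^2_z-\Lambda^2_{z'})(\Phi_I,a)\,dz$, which is
$O(\omega(m))$ by $T(1)$-CZ.

It remains to recall that a functional bounded by $C$ on atoms has $\BMO(\R)$
norm $O(C)$. This follows from the classical $H^1$-$\BMO$ duality applied to its
mollifications, whose mean oscillations are at most $2C$. Symmetry gives the
other three functionals in b).
\end{proof}

\section{Proof of the main result}\label{proof}

Let $\V$ be the linear span of the functions $\varphi_R$. It contains every
$\psi_R$. To each dyadic interval $I$ and each \emph{type} $\alpha$ we attach
four functions, as follows; here $m\in\Z$.
\[
\begin{array}{c|cc|cc}
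\alpha&u^\alpha_I&v^\alpha_I&p^\alpha_I&q^\alpha_I\\[2pt] \hline
(1,m)&\psi_{I+m}&\psi_I&\psi_{I+m}&\psi_I\\
(2,m)&\varphi_{I+m}&\psi_I&\varphi_{I+m}-\varphi_I&\psi_I\\
(3,m)&\psi_I&\varphi_{I+m}&\psi_I&\varphi_{I+m}-\varphi_I\\
4&1&\psi_I&\tphi_I&\psi_I\\
5&\psi_I&1&\psi_I&\tphi_I
\end{array}
\]
The types in the first three rows are \emph{cancellative}, with \emph{shift} $m$.
For these, $(u^\alpha_I,v^\alpha_I)$ is an $m$-pair up to a fixed constant. Define
\[
B_{\alpha,\beta}(f,g)=\sum_{I,J}
\Lambda(u^\alpha_I\otimes u^\beta_J,v^\alpha_I\otimes v^\beta_J)
\langle f,p^\alpha_I\otimes p^\beta_J\rangle
\langle g,q^\alpha_I\otimes q^\beta_J\rangle.
\]

\begin{lemma}\label{identity}
For $f,g\in\V$ we have $\Lambda(f,g)=\sum_{\alpha,\beta}B_{\alpha,\beta}(f,g)$,
and the whole series converges absolutely.
\end{lemma}

\begin{proof}
We may assume that $f=f_1\otimes f_2$ and $g=g_1\otimes g_2$. By (W),
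\[
P_{j+1}\otimes P_{j+1}-P_j\otimes P_j
=Q_j\otimes Q_j+P_j\otimes Q_j+Q_j\otimes P_j.
\]
Applied to $f_i(t)g_i(x)$, this reads
\begin{multline}\label{step}
P_{j+1}f_i(t)P_{j+1}g_i(x)-P_jf_i(t)P_jg_i(x)\\
=\sum_\alpha\sum_{|I|=2^{-j}}
\langle f_i,p^\alpha_I\rangle\langle g_i,q^\alpha_I\rangle
u^\alpha_I(t)v^\alpha_I(x).
\end{multline}
Indeed, the types $(1,m)$ give $Q_j\otimes Q_j$. By \eqref{one}, the types
$(2,m)$ and $4$ together give $P_j\otimes Q_j$, and the types $(3,m)$ and $5$
give $Q_j\otimes P_j$.

Let $\lambda_{j,k}=\Lambda(P_jf_1\otimes P_kf_2,P_jg_1\otimes P_kg_2)$, and fix
$n$ so large that $\lambda_{n,n}=\Lambda(f,g)$. We use \eqref{step} in both
variables, applying $\Lambda$ term by term as Lemma \ref{limit} allows. This
shows that
\begin{equation}\label{second}
\lambda_{j+1,k+1}-\lambda_{j,k+1}-\lambda_{j+1,k}+\lambda_{j,k}
\end{equation}
is the part of $\sum B_{\alpha,\beta}(f,g)$ with $|I|=2^{-j}$ and $|J|=2^{-k}$.

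Now let $j,k\le n$, and let constants depend on $f$, $g$ and $n$. Only boundedly
many neighbouring intervals $I$ of length $2^{-j}$ have $\kappa I$ meeting one of
the supports, and every type pairs $\psi_I$ with $f_i$ or $g_i$. The coefficients
of $f_i$ and $g_i$ against any $\varphi_I$ or $\psi_I$ of that length are
$O(2^{j/2})$. Hence $\lambda_{j,k}=O(2^{j+k})$ by weak boundedness. By Lemmas
\ref{bumplemma} and \ref{limit}, the terms of the series making up
\eqref{second} also have absolute sum $O(2^{j+k})$. So we may sum
\eqref{second} over $j,k<n$, and the sum telescopes to $\lambda_{n,n}$.
\end{proof}

The forms $B_{4,4}$, $B_{5,5}$, $B_{5,4}$, $B_{4,5}$ are paraproducts whose
symbols are the wavelet coefficients of $T(1)$, $T^*(1)$, $T_1(1)$, $T_1^*(1)$.
Let $\Pi$ be their sum.

\begin{proposition}\label{remainder}
If {\rm b)} and the $T(1)$-CZ condition hold, then
\[
|\Lambda(f,g)-\Pi(f,g)|\lesssim\|f\|_2\|g\|_2,\qquad f,g\in\V.
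\]
\end{proposition}

\begin{proof}
By Lemma \ref{identity} and symmetry, it suffices to sum the
$|B_{\alpha,\beta}(f,g)|$ with $\beta$ cancellative, say of shift $m_2$. Put
$f_J=\int f(\cdot,t)p^\beta_J(t)\,dt$ and $g_J=\int g(\cdot,x)q^\beta_J(x)\,dx$.
Lemma \ref{bessel} and the orthonormality of the wavelets give
\[
\sum_J\|f_J\|_2\|g_J\|_2\lesssim\log(2+|m_2|)\|f\|_2\|g\|_2.
\]
For fixed $J$ we have
\begin{multline*}
\sum_I\big|\Lambda(u^\alpha_I\otimes u^\beta_J,v^\alpha_I\otimes v^\beta_J)
\langle f_J,p^\alpha_I\rangle\langle g_J,q^\alpha_I\rangle\big|\\
\lesssim\gamma_\alpha\,\omega(m_2)\|f_J\|_2\|g_J\|_2.
\end{multline*}
If $\alpha$ is cancellative with shift $m_1$, this holds with
$\gamma_\alpha=\omega(m_1)\log(2+|m_1|)$, by Lemmas \ref{bumplemma} and
\ref{bessel}. If $\alpha$ is $4$ or $5$, it holds with $\gamma_\alpha=1$, by
\eqref{decay}, Lemma \ref{coeff} and the first case of Lemma \ref{para}. Thus
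$|B_{\alpha,\beta}(f,g)|\lesssim\gamma_\alpha\gamma_\beta\|f\|_2\|g\|_2$, and
$\sum_\alpha\gamma_\alpha<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
(2)$\Rightarrow$(1). By a) and Lemmas \ref{coeff} and \ref{para}, $\Pi$ is
$L^2$-bounded on $\V$. By Proposition \ref{remainder}, so is $\Lambda$. Applying
$P_n\otimes P_n$ and letting $n\to\infty$, we extend the bound to
$C_c^\infty(\R)\otimes C_c^\infty(\R)$ by (W). This space is dense in
$\Sch(\R^2)$, so $\Lambda$ is bounded. By symmetry, so are $\Lambda_1$ and
$\Lambda_2$.

(1)$\Rightarrow$(2). Weak boundedness is clear, and b) is Lemma \ref{partial}(i).
By Proposition \ref{remainder}, $\Pi$ is then $L^2$-bounded on $\V$. By symmetry
it remains to show that $T(1)\in\BMO(\R^2)$.

Put $b_R=\langle T(1),\psi_R\rangle$, let $\F$ be a finite family of dyadic
rectangles with union $\Omega$, and define
\[
g=\sum_{R\in\F}\overline{b_R}\,\psi_R,\qquad U=\bigcup_{R\in\F}3\kappa R.
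\]
Since $M_1M_2\chi_\Omega\ge(3\kappa)^{-2}$ on $U$, we have $|U|\lesssim|\Omega|$.
Let $f=\sum_Q|Q|^{1/2}\varphi_Q\in\V$, where $Q$ runs over the dyadic squares of
side $2^{-n}$ such that $\kappa Q$ meets $U$. Then $f=1$ on $U$ by \eqref{one},
and $\|f\|_2^2=\sum_Q|Q|\le2|U|$ if $n$ is large.

Consider a term of $\Pi(f,g)$, indexed by $R=I\times J$, in which the pairing
with $g$ is not zero. By (W), a wavelet $\psi_{I'}$ is orthogonal to $\varphi_I$
and to $\psi_I$ unless $|I|\le|I'|$ and $\kappa I$ meets $\kappa I'$, in which
case $\kappa I\subset3\kappa I'$. The same holds in the second variable. Hence
$\kappa R\subset U$, and $f=1$ on $\kappa R$. So the pairing with $f$ vanishes if
it contains a wavelet in either variable, and otherwise it is
$\langle f,\tphi_R\rangle=1$. Only $B_{4,4}$ survives, and
\[
\sum_{R\in\F}|b_R|^2=\Pi(f,g)\lesssim\|f\|_2\|g\|_2
\lesssim|\Omega|^{1/2}\Big(\sum_{R\in\F}|b_R|^2\Big)^{1/2}.
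\]
Lemmas \ref{carleson} and \ref{coeff} now give $T(1)\in\BMO(\R^2)$.
\end{proof}

\begin{remark}
The $T(1)$-CZ condition was used only to obtain \eqref{decay}. Under the special
cancellation conditions of \cite[Theorem 6.1]{PV}, the left side of
\eqref{decay} is zero. So our argument proves that theorem exactly as printed.
\end{remark}

\section{Appendix}

We show that the $T(1)$-CZ condition cannot be dropped. Nothing here is needed
for the proof of Theorem \ref{thm}.

\begin{proposition}
For every $N\ge2$ and $0<\delta\le1$ there are two bilinear Calder\'on-Zygmund
forms with the mixed WB-CZ condition such that
\begin{enumerate}
\item[(i)] the first satisfies {\rm(2)} but is unbounded on $L^2(\R^2)$;
\item[(ii)] the second satisfies {\rm(1)} but has $T(1)\notin\BMO(\R^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{A paraproduct with a small kernel.} Given $n\ge1$, let
$b_I=(|I|/n)^{1/2}$ if $I\subset[0,1)$ and $|I|>2^{-n}$, and let $b_I=0$
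otherwise. Then $\sum b_I^2=1$, $Sb=\chi_{[0,1)}$, and $\|b\|_*\lesssim1$ by Lemma
\ref{carleson}. Put
\[
A_n(u,v)=\sum_Ib_I\langle u,\tphi_I\rangle\langle v,\psi_I\rangle.
\]
The $L^2$ norm of $A_n$ is comparable to $1$, by Lemma \ref{para} and because
$A_n(\chi_{[-\kappa,\kappa]},\sum b_I\psi_I)=1$.

Only lengths $|I|\gtrsim|x-t|$ contribute to its kernel
$k_n(z)=\sum b_I\tphi_I(t)\psi_I(x)$, each with boundedly many terms. So
$|k_n|\lesssim n^{-1/2}|x-t|^{-1}$ and $|\nabla k_n|\lesssim n^{-1/2}|x-t|^{-2}$.
Treating each length separately, either directly or after integrating by parts
in $\langle v,\psi_I\rangle$, we also get
\begin{equation}\label{weak}
|A_n(u,v)|\lesssim n^{-1/2}\sum_{j\in\Z}
\min\big(2^{j}\|u\|_1\|v\|_1,\;2^{-j}\|u\|_\infty\|v'\|_1\big),
\end{equation}
where $v'$ is the derivative. This is $O(n^{-1/2})$ for bump functions adapted to
a common interval, even if they decay only with exponent $3/2$.

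\emph{Tensor products.} For real $\eta,\theta\in C_c^1(\R)$, let
\[
\Gamma(f,g)=A_n\Big(\int f(\cdot,t)\eta(t)\,dt,\int g(\cdot,x)\theta(x)\,dx\Big).
\]
The $L^2$ norms of $\Gamma$ and of its adjoint forms are comparable to
$\|\eta\|_2\|\theta\|_2$, whatever $n$ is. Its kernel is
$k_n(z_1)\eta(t_2)\theta(x_2)$, and
\[
\Gamma^1_z(u,v)=k_n(z)\langle u,\eta\rangle\langle v,\theta\rangle,\qquad
\Gamma^2_z(u,v)=\eta(t)\theta(x)A_n(u,v).
\]
So for fixed $\eta,\theta$, its kernel and WB-CZ constants are $O(n^{-1/2})$. The
same holds for its weak boundedness constant, by \eqref{weak}: by
Cauchy-Schwarz, integrating a bump function on $\R^2$ against $\eta$ or $\theta$
leaves a bounded multiple of a bump function on $\R$ with decay exponent $3/2$.
Given $\eta$ and $\theta$, we always choose $n$ so large that these three
constants are at most $1$. We now define two sequences of such forms
$\Gamma^{(l)}$, indexed by the integers $l\ge4\kappa$.

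For (i), take $\eta=l^{1/2}\psi$ and $\theta=\psi(\cdot-l)$. The norm of
$\Gamma^{(l)}$ is comparable to $l^{1/2}$. Since $\eta$, $\theta$ and the
$\psi_I$ have mean zero, all the functionals in a) and b) vanish except
$\Gamma^{(l)}(1\otimes u,\cdot\otimes v)$. Its wavelet coefficients are
$\langle u,\eta\rangle\langle v,\theta\rangle b_I$. Suppose $u,v$ are adapted to
$J$. One of $\eta,\theta$ is supported at distance at least $l/4$ from $c(J)$,
and there
\[
|u|+|v|\lesssim|J|^{-1/2}(1+l/|J|)^{-1/2}\le l^{-1/2}.
\]
Using Cauchy-Schwarz for the other pairing, we obtain
$|\langle u,\eta\rangle\langle v,\theta\rangle|\lesssim1$. By Lemma \ref{coeff},
the forms $\Gamma^{(l)}$ satisfy (2) uniformly.

For (ii), take $\eta=\varphi_{[0,2^l)}$ and $\theta=\psi$. These forms satisfy
(1) uniformly. However,
$\Gamma^{(l)}(1\otimes1,\psi_I\otimes\psi)=2^{l/2}b_I$. Testing on the sequence
$c_{I\times[0,1)}=b_I$ shows that
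$\|\Gamma^{(l)}(1\otimes1,\cdot)\|_{\BMO}\gtrsim2^{l/2}$.

\emph{Summation.} In either case, let
$\Lambda^{(s)}=\sum_ls_l\Gamma^{(l)}$ for a real sequence $s\in\ell^1$. By the
uniform weak boundedness, this is a continuous form on $\Sch(\R^2)$. The kernel,
WB-CZ and weak boundedness estimates pass to the sum. So do the integral
representations, by dominated convergence. This includes the versions for
general Schwartz functions in \cite{PV}, since $f(t)g(x)$ then vanishes on the
relevant singular sets. By the uniform bounds in Lemma \ref{limit}, the
functionals in a) and b) may be summed term by term. Hence every
$\Lambda^{(s)}$ satisfies (2) in case (i), and (1) in case (ii).

In case (i), consider the functionals $s\mapsto\Lambda^{(s)}(f,g)$, for Schwartz
functions $f,g$ in the unit ball of $L^2$. In case (ii), consider
$s\mapsto\Lambda^{(s)}(1\otimes1,g)$, for $g\in\D_0\otimes\D_0$ in the unit ball
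of $H^1$. Each is continuous on $\ell^1$, and in both cases we have shown that
their norms are unbounded. By the uniform boundedness principle, there is an $s$
at which their values are unbounded. Then $\Lambda^{(s)}$ is the required form.
\end{proof}

\begin{thebibliography}{MPTT}

\bibitem[AEPT]{AEPT} J. Aguirre, M. Escobedo, J. C. Peral and Ph. Tchamitchian,
\emph{Basis of wavelets and atomic decompositions of $H^1(\R^n)$ and
$H^1(\R^n\times\R^n)$}, Proc. Amer. Math. Soc. 111 (1991), 683--693.

\bibitem[AMV]{AMV} E. Airta, H. Martikainen and E. Vuorinen, \emph{Modern
singular integral theory with mild kernel regularity}, arXiv:2006.05807.

\bibitem[BCR]{BCR} G. Beylkin, R. Coifman and V. Rokhlin, \emph{Fast wavelet
transforms and numerical algorithms I}, Comm. Pure Appl. Math. 44 (1991),
141--183.

\bibitem[BP]{BP} O. Blasco and S. Pott, \emph{Dyadic BMO on the bidisk}, Rev.
Mat. Iberoamericana 21 (2005), 483--510.

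\bibitem[CF1]{CF1} S.-Y. A. Chang and R. Fefferman, \emph{A continuous version
of duality of $H^1$ with BMO on the bidisc}, Ann. of Math. 112 (1980), 179--201.

\bibitem[CF2]{CF2} S.-Y. A. Chang and R. Fefferman, \emph{Some recent
developments in Fourier analysis and $H^p$-theory on product domains}, Bull.
Amer. Math. Soc. 12 (1985), 1--43.

\bibitem[CM]{CM} R. Coifman and Y. Meyer, \emph{A simple proof of a theorem by
G. David and J.-L. Journ\'e on singular integral operators}, in Probability
Theory and Harmonic Analysis, Dekker, 1986, 61--65.

\bibitem[D]{D} I. Daubechies, \emph{Orthonormal bases of compactly supported
wavelets}, Comm. Pure Appl. Math. 41 (1988), 909--996.

\bibitem[DJ]{DJ} G. David and J.-L. Journ\'e, \emph{A boundedness criterion for
generalized Calder\'on-Zygmund operators}, Ann. of Math. 120 (1984), 371--397.

\bibitem[DWW]{DWW} F. Di Plinio, B. D. Wick and T. Williams, \emph{Wavelet
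representation of singular integral operators}, arXiv:2009.01212.

\bibitem[FS]{FS} R. Fefferman and E. M. Stein, \emph{Singular integrals on
product spaces}, Adv. Math. 45 (1982), 117--143.

\bibitem[F]{F} T. Figiel, \emph{Singular integral operators: a martingale
approach}, in Geometry of Banach Spaces, London Math. Soc. Lecture Note Ser.
158, 1990, 95--110.

\bibitem[G]{G} A. Grau de la Herr\'an, \emph{Comparison of T1 conditions for
multiparameter operators}, arXiv:1403.7968.

\bibitem[GH]{GH} A. Grau de la Herr\'an and T. Hyt\"onen, \emph{Dyadic
representation and boundedness of nonhomogeneous Calder\'on-Zygmund operators
with mild kernel regularity}, Michigan Math. J. 67 (2018), 757--786.

\bibitem[HLL]{HLL} Y. Han, J. Li and C.-C. Lin, \emph{T1 theorem on product
Carnot-Carath\'eodory spaces}, arXiv:1209.6236.

\bibitem[HL]{HL} T. Hyt\"onen and S. Lappas, \emph{The dyadic representation
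theorem using smooth wavelets with compact support}, J. Fourier Anal. Appl. 28
(2022).

\bibitem[HM]{HM} T. Hyt\"onen and H. Martikainen, \emph{Non-homogeneous T1
theorem for bi-parameter singular integrals}, arXiv:1209.4473.

\bibitem[J]{J} J.-L. Journ\'e, \emph{Calder\'on-Zygmund operators on product
spaces}, Rev. Mat. Iberoamericana 1 (1985), no. 3, 55--91.

\bibitem[M]{M} H. Martikainen, \emph{Representation of bi-parameter singular
integrals by dyadic operators}, Adv. Math. 229 (2012), 1734--1761.

\bibitem[Me]{Me} Y. Meyer, \emph{Wavelets and Operators}, Cambridge University
Press, 1992.

\bibitem[MPTT]{MPTT} C. Muscalu, J. Pipher, T. Tao and C. Thiele,
\emph{Bi-parameter paraproducts}, Acta Math. 193 (2004), 269--296.

\bibitem[PV]{PV} S. Pott and P. Villarroya, \emph{A T(1) theorem on product
spaces}, arXiv:1105.2516.

\bibitem[SW]{SW} C. B. Stockdale and C. Waters, \emph{On the compactness of
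bi-parameter singular integrals}, arXiv:2601.05454.

\end{thebibliography}

\end{document}
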